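\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Higher resonance varieties]{Combinatorics and complexity of the higher resonance varieties of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
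The first resonance variety of a complex hyperplane arrangement is described by multinets. We address the problem of finding a description in all degrees. We show that the resonance of a weight, in every degree and depth, is the cohomology of the poset of flats of positive weight, with coefficients in Orlik-Solomon algebras. We then show that no description as simple as multinets can be expected. The top homology of every two-dimensional complex occurs as resonance in degree four, and deciding resonance is PSPACE-complete, already for graphic arrangements. Recognizing monodromy eigenvalues of Milnor fibers of arrangements is PSPACE-hard as well.
\end{abstract}

\maketitle

\section{Introduction}

Resonance varieties, introduced by Falk \cite{Fa}, govern the cohomology of rank one local systems near the trivial one on the complement of a hyperplane arrangement. In degree one they are described by the work of Libgober-Yuzvinsky \cite{LY} and Falk-Yuzvinsky \cite{FY}: every component comes from a multinet, which is a partition of a subarrangement, with multiplicities, satisfying simple incidence conditions. For a graphic arrangement, the components correspond to the complete subgraphs on three and on four vertices, see \cite{SS}.

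\medskip
In higher degrees, the resonance varieties are known to be unions of linear subspaces \cite{CO} and to increase with the degree \cite{EPY}. Budur \cite{B} studied their determinantal equations and their codimensions. There are constructions of resonant weights \cite{CDFV, De}, and sufficient conditions for nonresonance \cite{Y, CDO, X}. Complete computations exist for special classes, such as uniform matroids \cite{Y} and, very recently, Schubert matroids \cite{DU}. What has been missing is a counterpart of the multinet theorem. In this article we give a description valid for all complex arrangements and all degrees, and we show that in general it cannot be replaced by one of multinet type, unless NP $=$ PSPACE.

\medskip
Let $D$ be a central essential arrangement in $\bC^n$, defined by linear forms $l_e$ with $e\in E$. Let $U=\bP^{n-1}-\bP(D)$. Cohomology has complex coefficients. An element $v\in H^1(U)$, called a {\it weight}, is a form $\sum v_e\, d\log l_e$ with $\sum v_e=0$. Put
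$$
h^i(v):=\dim H^i(H^\bullet(U),v\cup .),\qquad R^{\,i}_j(U):=\{v\mid h^i(v)\ge j\},
$$
and $R^i(U):=R^{\,i}_1(U)$. By \cite{EPY}, $v\notin R^{n-2}(U)$ iff $h^i(v)=0$ for all $i<n-1$. We call $v$ {\it resonant} if $v\in R^{n-2}(U)$.

\medskip
By a {\it flat} we mean a nonempty proper subset $F\subset E$ consisting of all the hyperplanes that contain some linear subspace. Put $v_F=\sum_{e\in F}v_e$, and order $\bC$ lexicographically, by real and then by imaginary part. Define the poset
$$
P(v):=\{\text{flats }F\mid v_F>0\}.
$$
A chain of flats $\sigma=(F_1\subsetneq\ldots\subsetneq F_q)$ degenerates $D$ to the product of the $q+1$ successive minors of the chain. Let $U_\sigma$ be the projective complement of this product, so that $U_\emptyset=U$. For $\sigma\subset\sigma'$ there is a natural surjection of Orlik-Solomon algebras $H^\bullet(U_\sigma)\to H^\bullet(U_{\sigma'})$, see \ref{subsWonder}. With the usual simplicial signs we obtain for each $p$ a complex
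\begin{equation}\label{eqC}
H^p(U)\lra\bigoplus_{F\in P(v)}H^p(U_F)\lra\bigoplus_{F\subsetneq F'\text{ in }P(v)}H^p(U_{F,F'})\lra\ldots
\end{equation}
starting in degree $0$. Let $h^{p,q}(v)$ be the dimension of its $q$-th cohomology.

\begin{thm}\label{thmFormula}
For every $v\in H^1(U)$ and every $i$,
$$
h^i(v)=\sum_{p+q=i}h^{p,q}(v).
$$
\end{thm}

The values $v_e$ do not occur in (\ref{eqC}); only the poset $P(v)$ does. The number $h^{0,q}(v)$ is the reduced $(q-1)$-st Betti number of this poset. In degree one the theorem counts the classes of a net, see Section \ref{secDissect}. In higher degrees it involves homology of posets, and homology cannot be avoided:

\begin{thm}\label{thmUniv}
For every finite simplicial complex $K$ of dimension two there are an arrangement in $\bP^6$, defined over $\bQ$, and a weight $v$ with entries in $\{0,\pm1\}$, such that
$$
h^4(v)=\dim H_2(K),\qquad h^i(v)=0\ \text{ for }i<4.
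$$
\end{thm}

The arrangement consists of seven fixed hyperplanes, and one more for each triangle of the barycentric subdivision of $K$. The proof identifies the relevant cohomology group with the space of $2$-cycles. Since every integer matrix is the boundary map of a two-dimensional cell complex, resonance in degree four includes arbitrary systems of linear equations over $\bQ$.

\medskip
When the degree is allowed to grow, these systems can be exponentially larger than the arrangement, and they can simulate any computation that uses polynomial space. In the next statements, integers are written in binary.

\begin{thm}\label{thmPspace}
It is {\rm PSPACE}-complete to decide, given an arrangement defined over $\bQ$ and an integer weight $v$, whether $v$ is resonant. This remains true

\noindent (a) for graphic arrangements;

\noindent (b) for weights with entries in $\{0,\pm 1\}$.
\end{thm}

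To spell out what this excludes, call an object {\it small} if its size is polynomial in the size of $(D,v)$. Flats, chains of flats, minors, and partitions are small, as are multiplicities with polynomially many digits.

\begin{cor}\label{corNoGo}
The following hold even if only graphic arrangements are considered.

\noindent (a) If resonance, or nonresonance, is equivalent to the existence of a small object satisfying conditions that can be checked in polynomial time, then ${\rm NP}={\rm PSPACE}$.

\noindent (b) If resonance is equivalent to such conditions preceded by a fixed number of quantifiers over small objects, then the polynomial hierarchy equals {\rm PSPACE}.

\noindent (c) If $h^{n-2}(v)$ is a sum, over small objects, of integers computable in polynomial time, then ${\rm PP}={\rm PSPACE}$.
\end{cor}

Part (a) applies to higher analogs of multinets, and part (b) to criteria that range over all flats. Part (c) applies to sums, over flats or chains of flats, of products of Whitney numbers and beta invariants of minors. The formula of Denham-Udanshive \cite{DU} for Schubert matroids is of this type.

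\medskip
The same construction reaches the Milnor fiber $\{\prod l_e=1\}\subset\bC^n$.

\begin{thm}\label{thmMilnor}
It is {\rm PSPACE}-hard to decide, given a reduced central arrangement in $\bC^n$ defined over $\bQ$, whether a primitive cube root of unity is an eigenvalue of the monodromy on $H^{n-2}$ of its Milnor fiber.
\end{thm}

Let us indicate the closest earlier work. The groups defined by (\ref{eqC}) are tropical cohomology groups of a half of the Bergman fan. Such groups, and the posets $P(v)$, were studied for generic real $v$ by Adiprasito-Bj\"orner \cite{AB}. The cohomology of a wonderful model relative to a part of its boundary was studied by Dupont \cite{Du}. The passage from twisted to relative cohomology in Lemma \ref{lemNovikov} is a familiar principle of Morse-Novikov theory. Our contribution in Theorem \ref{thmFormula} is the identification of these groups with resonance. The other proofs use convolution of sheaves as in Katz \cite{Ka}, and Theorem \ref{thmMilnor} also uses the parallel connections of Denham-Suciu \cite{DS}. PSPACE-hardness of homological questions is known for general algebraic varieties \cite{Sch} and for clique complexes \cite{Ru}; we do not use these results.

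\medskip
Section 2 collects the facts that we need, and Section 3 contains the proofs. Section 4 looks at the terms of Theorem \ref{thmFormula}. In Section 5 we answer a question from \cite{B} on the codimension of $R^{n-2}(U)$, and we state what is left open.

\section{Preliminaries}

\subsection{Local systems.}\label{subsLocal}
We regard an affine arrangement as a projective one by adding the hyperplane at infinity. Put $m=\dim U=n-1$. An integer weight is of the form $v=d\log f$, where $f=\prod l_e^{v_e}:U\to\bC^*$. For $\theta\in\bC^*$ let $\cL(\theta)$ be the rank one local system on $\bC^*$ with monodromy $\theta$.

By Esnault-Schechtman-Viehweg \cite{ESV}, the complex $(H^\bullet(U),w\cup.)$ computes the cohomology of the local system defined by the connection $d+w$, provided that no $w_F$ is a nonzero integer. Apply this to $w=\tau v$ with $\tau\notin\bQ$, and use Poincar\'e duality. We obtain, for integer $v$ and for $\theta$ not a root of unity,
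\begin{equation}\label{eqESV}
h^i(v)=\dim H^i(U,f^*\cL(\theta))=\dim H_c^{2m-i}(U,f^*\cL(\theta)).
\end{equation}

We also use that $R^{\,i}_j(U)$ is a finite union of linear subspaces defined over $\bQ$. Indeed, it is the tangent cone at the trivial character of the corresponding characteristic variety \cite{CO}, which is a finite union of translated subtori, see \cite{BW}.

\subsection{The wonderful model.}\label{subsWonder}
Let $\sigma=(F_1\subsetneq\ldots\subsetneq F_q)$ be a chain of flats. Put $F_0=\emptyset$ and $F_{q+1}=E$, and let $W_k$ be the span of the $l_e$ with $e\in F_k$. For $e\in F_k-F_{k-1}$ let $l_e^\sigma$ be the image of $l_e$ in $W_k/W_{k-1}$. These forms define an arrangement, possibly with repetitions, in the dual of $\bigoplus_k W_k/W_{k-1}$. Its projective complement is $U_\sigma$.

The map $v\mapsto\sum v_e\,d\log l_e^\sigma$ presents $H^\bullet(U_\sigma)$ as the quotient of $\bigwedge^\bullet H^1(U)$ by the Orlik-Solomon relations, one for each dependent set of the forms $l_e^\sigma$, see \cite{OT}. A dependent set stays dependent when $\sigma$ is refined. This gives the maps in (\ref{eqC}).

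Let $j:U\to Y$ be the wonderful compactification \cite{DP}, obtained by blowing up all the intersections of hyperplanes in order of increasing dimension. The boundary is a simple normal crossing divisor with a component $Y_F$ for each flat $F$, and $\prod l_e^{v_e}$ has order $v_F$ along $Y_F$. The intersection $Y_\sigma$ of a set $\sigma$ of components is nonempty iff $\sigma$ is a chain. The normal torus bundle over the open stratum of $Y_\sigma$ is $U_\sigma$, and the leading term of $l_e/l_{e'}$ on this bundle is $l^\sigma_e/l^\sigma_{e'}$. As for any normal crossing divisor, this torus bundle is homotopy equivalent to the intersection of $U$ with a regular neighborhood of $Y_\sigma$. Hence
\begin{equation}\label{eqLink}
H^p(Y_\sigma,Rj_*\bC)=H^p(U_\sigma),
\end{equation}
and the restriction map from $H^p(U)$ is the surjection defined above.

\subsection{Convolution.}
On the group $\bC$ or $\bC^*$, with group law $\mu$, the convolution of two constructible complexes is $K*K'=R\mu_!(K\boxtimes K')$. The skyscraper sheaf at the identity is a unit for convolution, and $R\Gamma_c(K*K')=R\Gamma_c(K)\otimes R\Gamma_c(K')$. We use freely base change, the K\"unneth formula, and the fact that a nontrivial rank one local system on a torus has no cohomology, with or without compact supports.

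\section{Proofs}

\subsection{The poset of positive flats.}
For $f:U\to\bC^*$ as above, let $U_\epsilon=\{|f|<\epsilon\}$.

\begin{lem}\label{lemNovikov}
For all but finitely many $\theta$,
$$
\dim H^i(U,f^*\cL(\theta))=\dim\varinjlim_{\epsilon\to0}H^i(U,U_\epsilon).
$$
\end{lem}
\begin{proof}
Let $k:\bC^*\to\bC$ be the inclusion. The two groups are $H^i(\bC^*,K\otimes\cL(\theta))$ and $H^i(\bC,k_!K)$ for $K=Rf_*\bC$.

Consider these two groups when $K$ is replaced by a perverse sheaf $\cP$. Both vanish for $i>0$ by Artin's theorem, and for $i<-1$. The sheaf $\cH^{-1}(\cP)\otimes\cL(\theta)$ has no nonzero section with finite support. Hence a global section that vanishes on a punctured disc around $0$ is zero. It follows that $H^{-1}(\bC,k_!\cP)=0$. It also follows that $H^{-1}(\bC^*,\cP\otimes\cL(\theta))=0$, unless $\theta^{-1}$ is an eigenvalue of the monodromy of $\cH^{-1}(\cP)$ at $0$.

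So, outside finitely many $\theta$, both functors take $\cP$ to a vector space in degree $0$. The dimension of each is the Euler characteristic $\chi(\bC^*,\cP)$. By the perverse spectral sequence, both numbers in the statement equal $\chi(\bC^*,{}^p\cH^i(Rf_*\bC))$.
\end{proof}

\begin{lem}\label{lemPlus}
Let $Y_+$ be the union of the $Y_F$ with $F\in P(v)$. Then
$$
\varinjlim_{\epsilon\to0}H^i(U,U_\epsilon)=H^i_c(Y-Y_+,Rj_*\bC).
$$
\end{lem}
\begin{proof}
Let $j_\epsilon:U_\epsilon\to Y$ be the inclusion. We compute the stalks of the map $Rj_*\bC\to\varinjlim Rj_{\epsilon*}\bC$. Near a point outside $Y_+$ the function $1/f$ is holomorphic, so the stalk of the target is zero.

At a point of $Y_+$ there are local coordinates in which the boundary is $z_1\cdots z_k=0$ and $f=z_1^{a_1}\cdots z_k^{a_k}$ with $a_1>0$. Let $B$ be a small polydisc. In the coordinates $\log|z_1|,\ldots,\log|z_k|$, the set $B\cap U$ is the product of an orthant with $k$ circles and $m-k$ discs. The subset $B\cap U_\epsilon$ corresponds to a nonempty convex subset of the orthant. Hence the map on stalks is a quasi-isomorphism.

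Thus the target is the restriction of $Rj_*\bC$ to $Y_+$, extended by zero. Since $Y$ is compact, cohomology commutes with the direct limit, and the lemma follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{thmFormula}.}
We first reduce to integer weights. Let $W$ be the smallest subspace of $H^1(U)$ that is defined over $\bQ$ and contains $v$. By \ref{subsLocal}, $h^i(w)=h^i(v)$ for all $w\in W$ outside a finite union of proper subspaces. If $v_F=0$, then $w_F=0$ on $W$. Consider the real $w\in W$ such that $w_F$ has the same sign as $v_F$ for all $F$. They form an open cone in the real points of $W$, and this cone contains ${\rm Re}\,v+\epsilon\,{\rm Im}\,v$ for small $\epsilon>0$. So there is an integer weight $w$ with $P(w)=P(v)$ and $h^i(w)=h^i(v)$.

Let now $v$ be an integer weight. By (\ref{eqESV}) and the two lemmas, $h^i(v)$ is the dimension of $H^i_c(Y-Y_+,Rj_*\bC)$. The extension by zero of the constant sheaf on $Y-Y_+$ has the resolution
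$$
\bC_Y\lra\bigoplus_{F\in P(v)}\bC_{Y_F}\lra\bigoplus_{F\subsetneq F'\text{ in }P(v)}\bC_{Y_F\cap Y_{F'}}\lra\ldots .
$$
Tensor it with $Rj_*\bC$. By (\ref{eqLink}) we obtain a spectral sequence
$$
E_1^{q,p}=\bigoplus_{\sigma}H^p(U_\sigma)\ \Rightarrow\ H_c^{p+q}(Y-Y_+,Rj_*\bC),
$$
where $\sigma$ runs over the chains with $q$ elements in $P(v)$. The restriction maps that make up $d_1$ commute with the surjections from $H^p(U)$. Hence the $p$-th row is the complex (\ref{eqC}).

All the operations used are defined for mixed Hodge modules \cite{Sa}, so this is a spectral sequence of mixed Hodge structures. The space $H^p(U)$ is pure of weight $2p$, being spanned by products of classes $d\log(l_e/l_{e'})$. Each summand of $E_1^{q,p}$ is a quotient of it. So the $p$-th row is pure of weight $2p$, and $d_r=0$ for $r\ge2$. $\quad\Box$

\subsection{Two hyperplanes with opposite weights.}
In cohomology with compact supports, removing a hyperplane $x=0$ amounts to the functor $j_!$. The next lemma shows that the functor $Rj_*$ can also be realized by an arrangement, at the cost of one new variable.

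\begin{lem}\label{lemGadget}
Let $S=\{(x,y)\in\bC^2\mid y\ne0,\ y\ne x\}$, with projection $\pi(x,y)=x$. Let $L$ be the pullback of $\cL(\theta)$ by $y/(y-x)$, where $\theta\neq1$. Then
$$
R\pi_!L\cong Rj_*\bC[-1],\qquad\text{where } j:\bC-\{0\}\to\bC.
$$
\end{lem}
\begin{proof}
Over $x\ne0$, the coordinate $y/x$ identifies $(S,L)$ with a constant family. Its fiber is $\bC-\{0,1\}$, with a nontrivial local system. On the fiber $H^0_c=H^2_c=0$, hence $\dim H^1_c=1$. So $j^*R\pi_!L\cong\bC[-1]$.

Adjunction gives a map $R\pi_!L\to Rj_*\bC[-1]$ whose cone is supported at $0$. We have $R\Gamma_c(S,L)=0$, because $S$ is a torus and $L$ is nontrivial. We also have $R\Gamma_c(\bC,Rj_*\bC)=0$, because its cohomology is dual to $H^\bullet(\bC,\{0\})$. Hence the cone is zero.
\end{proof}

\noindent{\it Proof of Theorem \ref{thmUniv}.}
Replace $K$ by its barycentric subdivision. The vertices are then of three types, and each triangle has one vertex of each type. Label the vertices by distinct positive integers, so that the triangles form a set $Z\subset\bZ^3$. Orient all triangles by the order of the types. A $2$-chain is a cycle iff, for each edge, the coefficients of the triangles containing that edge add up to zero.

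In $\bC^6$, with coordinates $x_k,y_k$ for $k=1,2,3$, take the hyperplanes
$$
y_k=0,\qquad y_k=x_k,\qquad a_1x_1+a_2x_2+a_3x_3=1\quad(a\in Z).
$$
Let $f=\prod_k y_k/(y_k-x_k)$ and $v=d\log f$. Let $X\subset\bC^3$ be the complement of the planes $a\cdot x=1$. Put $M=X\cap\{x_1x_2x_3=0\}$, and let $j:X-M\to X$ be the inclusion. By Lemma \ref{lemGadget}, the direct image with compact supports of $f^*\cL(\theta)$ under $U\to X$ is $Rj_*\bC[-3]$. By (\ref{eqESV}) and Verdier duality,
$$
h^i(v)=\dim H_c^{9-i}(X,Rj_*\bC)=\dim H^{i-3}(X,M).
$$

For $I\subset\{1,2,3\}$ put $X_I=X\cap\{x_k=0,\ k\in I\}$. There is a spectral sequence with $E_1^{q,p}=\bigoplus_{|I|=q}H^p(X_I)$ converging to $H^{p+q}(X,M)$. All the $X_I$ are nonempty and connected, so the row $p=0$ is exact. Hence $H^0(X,M)=0$ and
$$
H^1(X,M)=\ker\Big(H^1(X)\lra\bigoplus_k H^1(X_{\{k\}})\Big).
$$
The classes $d\log(a\cdot x-1)$, for $a\in Z$, form a basis of $H^1(X)$. Two of them have the same restriction to $X_{\{k\}}$ iff the two triangles share the edge opposite to their vertices of type $k$. The distinct restrictions are linearly independent. So the kernel is the space of $2$-cycles of $K$. $\quad\Box$

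\subsection{Two families of arrangements.}\label{subsFamilies}
Fix finite sets of integers $A_0,A_1,\ldots,A_r$, each with at least two elements. For $a\in A:=A_1\times\ldots\times A_r$ put $s(a)=a_1+\ldots+a_r$, and let
$$
Z:=\{a\in A\mid s(a)\in A_0\}.
$$
Let $V_k\subset\bC^{A_k}$ be the space of functions with sum zero, and let $V=V_1\otimes\ldots\otimes V_r\subset\bC^A$. Define
$$
\nu:=\dim\coker(V\lra\bC^Z),
$$
where the map is restriction of functions. Equivalently, $\nu$ is the dimension of the space of linear relations among the functionals ${\rm ev}_a$ on $V$, for $a\in Z$. We realize $\nu$ in two ways. In both, the number of hyperplanes is at most a constant times $\sum|A_k|$, whereas $Z$ can be exponentially large.

\medskip
The first family is graphic. Join two vertices $\alpha$ and $\beta$ by paths $\Gamma_0,\ldots,\Gamma_r$ with disjoint interiors. The edges of $\Gamma_k$ are oriented from $\alpha$ to $\beta$ and are labeled bijectively by the elements of $A_k$. Write $a(e)$ for the label of $e$. Join a new vertex $o$ to all the vertices. Finally, subdivide each edge $e$ of $\Gamma_0$ by a vertex $w(e)$, which is not joined to $o$.

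Let $U$ be the projective complement of the arrangement of this graph. It is given by $x_o=0$, $x_\alpha=1$, and $x_p\ne x_q$ for all adjacent $p,q$. For an edge $e$ from $p$ to $q$ of one of the original paths put $z_e=x_q/x_p$. If $e\in\Gamma_0$, put also $y_e=x_{w(e)}/x_p$. Let $v=d\log f$, where
$$
f=\prod_{e\in\Gamma_0}z_e^{-a(e)}\,\frac{y_e-1}{y_e-z_e}\ \cdot\prod_{k=1}^r\prod_{e\in\Gamma_k}z_e^{a(e)}.
$$

\begin{prop}\label{propGraphic}
For this graphic arrangement, $h^{m-1}(v)=\nu$, and $h^i(v)=0$ for $i<m-1$.
\end{prop}

Fix $\theta$, not a root of unity, and write $\cL_a=\cL(\theta^a)$. Let $\delta$ be the skyscraper sheaf at $1\in\bC^*$, and let $j:\bC^*-\{1\}\to\bC^*$ be the inclusion.

\begin{lem}\label{lemCube}
Let $B$ be a nonempty finite set of integers.

\noindent (a) The convolution of the sheaves $j_!j^*\cL_b$, for $b\in B$, is
$$\ker\Big(\bigoplus_b\cL_b\to\delta\Big)[1-|B|].$$

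\noindent (b) The convolution of the complexes $Rj_*j^*\cL_b$, for $b\in B$, is
$$\Cone\Big(\delta[-2]\to\bigoplus_b\cL_b\Big)[1-|B|].$$
In both cases all the components of the map are nonzero.
\end{lem}
\begin{proof}
The sheaf $j_!j^*\cL_b$ is quasi-isomorphic to the two-term complex $\cL_b\to\delta$. The complex $Rj_*j^*\cL_b$ is the cone of the Gysin map $\delta[-2]\to\cL_b$. So in each case the convolution is the total complex of a cube, whose vertex at $B'\subset B$ is a shift of the convolution of the $\cL_b$ with $b\in B'$.

If $|B'|\ge2$, this vertex is acyclic. Indeed, the fibers of the multiplication map are tori, on which the local system has a monodromy $\theta^{b-b'}\ne1$. There remain the vertex $B'=\emptyset$, which is a shift of $\delta$, and the vertices $B'=\{b\}$. These are joined by the original maps, up to sign and shift.
\end{proof}

\noindent{\it Proof of Proposition \ref{propGraphic}.}
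The product of the $z_e$ along any one of the paths is $x_\beta$. Thus $U$ is the fiber product over $\bC^*$ of $r+1$ varieties. For $k\ge1$ the factor is $(\bC^*-\{1\})^{A_k}$. For $k=0$ it is $\{(z,y)\mid z\ne0,\ y\ne1,z\}^{A_0}$. In particular,
$$
m-1=(2|A_0|-1)+\sum_{k\ge1}(|A_k|-1).
$$
By Lemma \ref{lemGadget} and Lemma \ref{lemCube}, the direct image with compact supports of $f^*\cL(\theta)$ under $x_\beta:U\to\bC^*$ is $\cF\otimes\cQ\,[1-m]$, where
$$
\cF=\bigotimes_{k=1}^r\ker\Big(\bigoplus_{b\in A_k}\cL_b\to\delta\Big),\qquad
\cQ=\Cone\Big(\delta[-2]\to\bigoplus_{b\in A_0}\cL_{-b}\Big).
$$
By (\ref{eqESV}), $h^{m-i}(v)=\dim H_c^{i+1}(\bC^*,\cF\otimes\cQ)$.

The sheaf $\cF$ is a subsheaf of $\bigoplus_{a\in A}\cL_{s(a)}$, and is equal to it away from $1$. After rescaling the summands, its stalk at $1$ is $V\subset\bC^A$. We have a distinguished triangle
$$
V[-2]\lra\bigoplus_{b\in A_0}R\Gamma_c(\cF\otimes\cL_{-b})\lra R\Gamma_c(\cF\otimes\cQ)\lra .
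$$
The middle term has no cohomology above degree $2$. Hence neither has the third term, and $h^i(v)=0$ for $i<m-1$. In degree $2$, the cohomology of the middle term is
$$
\bigoplus_{b\in A_0}\ \bigoplus_{a\in A}H^2_c(\bC^*,\cL_{s(a)-b})=\bC^Z,
$$
because changing a sheaf at one point does not change $H^2_c$.

The first map of the triangle is functorial in $\cF$. So it is the restriction to $V$ of the corresponding map $\bC^A\to\bC^Z$ for the sheaf $\bigoplus_a\cL_{s(a)}$. The latter sends the basis vector at $a\notin Z$ to zero. It sends the basis vector at $a\in Z$ to a nonzero multiple of the class of a point in the $a$-th copy of $H^2_c(\bC^*)$. Therefore $H^2_c(\cF\otimes\cQ)\cong\coker(V\to\bC^Z)$. $\quad\Box$

\medskip
In the second family the integers enter the equations instead of the weight. Take coordinates $x_k$ and $y_{k,b}$, for $1\le k\le r$ and $b\in A_k$. Let $U$ be the complement of the hyperplanes
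$$
y_{k,b}=b,\qquad y_{k,b}=x_k,\qquad x_1+\ldots+x_r=c\quad(c\in A_0).
$$
Let $f=\prod_{k,b}(y_{k,b}-b)/(y_{k,b}-x_k)$. The weight $v=d\log f$ has entries in $\{0,\pm1\}$.

\begin{prop}\label{propAffine}
For this arrangement and every $\theta\ne1$, the space $H^i(U,f^*\cL(\theta))$ has dimension $\nu$ for $i=m-1$, and is zero for $i<m-1$. In particular, $h^{m-1}(v)=\nu$.
\end{prop}
\begin{proof}
We now use convolution on the additive group. Let $\cP_k=Rj_{k*}\bC$, where $j_k:\bC-A_k\to\bC$, and let $\cP=\cP_1*\ldots*\cP_r$. There are $m-r$ variables $y_{k,b}$, so Lemma \ref{lemGadget} gives
$$
H_c^{m+i}(U,f^*\cL(\theta))=H_c^{r+i}(\bC-A_0,\cP).
$$
Write $\delta_b$ for the skyscraper sheaf at $b$. From the distinguished triangle
$$
\bC\lra\cP_k\lra\bigoplus_{b\in A_k}\delta_b[-1]\lra
$$
we get $R\Gamma_c(\cP_k)=V_k[-1]$. The convolution of the constant sheaf with any complex is a constant complex. Hence the convolution of the second maps of these triangles fits into a distinguished triangle
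$$
C\lra\cP\lra\bigoplus_{a\in A}\delta_{s(a)}[-r]\lra ,
$$
where $C$ has constant cohomology sheaves.

On $R\Gamma_c$, the second map is the inclusion $V[-r]\to\bC^A[-r]$. So $R\Gamma_c(C)$ is concentrated in degree $r+1$, and $C$ is concentrated in degree $r-1$. Thus $\cH^r(\cP)=\bigoplus_a\delta_{s(a)}$, and $\cH^i(\cP)=0$ for $i>r$. The long exact sequence for the closed subset $A_0\subset\bC$ now gives an exact sequence
$$
V\lra\bC^Z\lra H_c^{r+1}(\bC-A_0,\cP)\lra0,
$$
whose first map is the restriction. It also gives $H^{r+i}_c(\bC-A_0,\cP)=0$ for $i>1$. The claim follows by Poincar\'e duality and (\ref{eqESV}).
\end{proof}

\subsection{Encoding a computation.}
By a {\it program} we mean a finite set of states, a finite set of bits, and a finite set of instructions. An instruction $\iota=(c,t,\epsilon,c',\epsilon')$, with states $c\ne c'$, reads: in state $c$, if the bit $t$ has value $\epsilon$, then give it the value $\epsilon'$ and go to state $c'$. A {\it configuration} is a state together with values of all the bits. We require that at most one instruction applies to each configuration.

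\begin{lem}\label{lemProgram}
It is {\rm PSPACE}-hard to decide whether a program has an infinite run, starting from some configuration.
\end{lem}
\begin{proof}
This is a standard clock argument. Take a deterministic Turing machine working in polynomial space, and an input. Encode its configurations by words $\xi\in\{0,1\}^p$, with initial word $\xi_0$. Let $g$ be the successor map, extended so that it fixes halting and invalid words. Define a partial map on pairs $(\xi,u)$, where $u$ is a counter with $p+1$ bits, by
$$
\varphi(\xi,u)=\begin{cases}(g(\xi),u+1)&\text{ if }u<2^p,\\ (\xi_0,0)&\text{ if }u=2^p\text{ and }\xi\text{ is accepting}.\end{cases}
$$
An orbit that is defined forever passes through $(\xi_0,0)$. Hence such an orbit exists iff the machine accepts the input.

A Boolean circuit computing $\varphi$ and its domain can be written down in polynomial time. Take the program that evaluates this circuit gate by gate into auxiliary bits, stops if $\varphi$ is undefined, and otherwise copies the output over the input and returns to its first state. Every infinite run passes through the first state. From then on it iterates $\varphi$, whatever the old values of the auxiliary bits are.
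\end{proof}

\begin{prop}\label{propNu}
It is {\rm PSPACE}-hard to decide, given $A_0,\ldots,A_r$, whether $\nu>0$.
\end{prop}
\begin{proof}
Take a program with at least one instruction. Let $G$ be the multigraph whose vertices are the configurations and whose edges are the steps. At most one edge leaves each vertex, so every undirected cycle of $G$ is directed. Thus $G$ has a cycle iff the program has an infinite run. We construct in polynomial time sets for which $\nu=\dim H_1(G)$.

Let $\Pi$ be the set consisting of the states, the instructions, and the pairs $(t,0)$, $(t,1)$ for all bits $t$. Give the two pairs $(t,0)$, $(t,1)$ the same color $t$, and give each other element its own color. The {\it type} of a subset of $\Pi$ is the multiset of its colors. We index the sets $A_1,\ldots,A_r$ by $\Pi$, and put
$$
A_\pi=\{0,w_\pi,w_\pi^*\}.
$$
Here $w_\pi$ depends only on the color of $\pi$. The numbers attached to the colors, together with the numbers $w^*_\pi$, are the distinct powers $1,3,9,\ldots$ of $3$. No color has more than two elements. Hence $s(a)$ determines, and is determined by, the set $\{\pi\mid a_\pi=w^*_\pi\}$ together with the type of the set $\{\pi\mid a_\pi=w_\pi\}$.

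The functionals ${\rm ev}_0$ and ${\rm ev}_{w_\pi}$ form a basis of the dual of $V_\pi$, and ${\rm ev}_{w^*_\pi}$ is minus their sum. So the dual of $V$ has a basis $e_S$ indexed by the subsets $S\subset\Pi$, that is, by the vertices of a cube. An edge of the cube is a pair $(S;\pi)$ with $\pi\notin S$. We identify it with the element $a\in A$ that has the entry $w^*_\pi$ at $\pi$, the entries $w_{\pi'}$ at $\pi'\in S$, and $0$ elsewhere. Then
$$
{\rm ev}_a=-e_S-e_{S\cup\{\pi\}}.
$$
The cube is bipartite. Hence, if $Z$ consists of edges, then $\nu$ is the first Betti number of the graph formed by these edges.

Let $T$ be the type containing each bit once. For each instruction $\iota=(c,t,\epsilon,c',\epsilon')$ put $T'=T-t$, $p=(t,\epsilon)$, and $p'=(t,\epsilon')$. Put into $A_0$ the six sums that correspond to the edges $(S;\pi)$ for which the type of $S$ and the element $\pi$ are
\begin{gather*}
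(T+c;\,\iota),\qquad (T'+c+\iota;\,p),\qquad (T'+\iota;\,c),\\
(T'+\iota;\,p'),\qquad (T+\iota;\,c'),\qquad (T+c';\,\iota).
\end{gather*}
Then $Z$ consists exactly of the edges of these kinds.

Fix $\iota$ and the values of the bits other than $t$, and omit these values from the notation. Write $\bar p=(t,1-\epsilon)$ and $\bar p'=(t,1-\epsilon')$. The corresponding edges form the path
$$
\{c,p\},\ \{c,\iota,p\},\ \{c,\iota\},\ \{\iota\},\ \{\iota,p'\},\ \{c',\iota,p'\},\ \{c',p'\}
$$
and the two paths
$$
\{c,\bar p\},\ \{c,\iota,\bar p\}\qquad\text{and}\qquad\{c',\bar p'\},\ \{c',\iota,\bar p'\},\ \{\iota,\bar p'\}.
$$
The vertices here that contain $\iota$ are distinct, since $c\ne c'$, and they lie on no other edges of $Z$. The remaining vertices are configurations. So the first path subdivides an edge of $G$, and the other two are dead ends. Every edge of $G$ arises once in this way. Hence $\nu=\dim H_1(G)$.
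\end{proof}

\noindent{\it Proof of Theorem \ref{thmPspace}.}
Both families of \ref{subsFamilies} are constructed from $A_0,\ldots,A_r$ in polynomial time, and $m-1=n-2$. So hardness in the cases (a) and (b) follows from Proposition \ref{propNu}, together with Proposition \ref{propGraphic} and Proposition \ref{propAffine}, respectively.

It remains to see that the problem is in PSPACE. Put $b_i=\dim H^i(U)$ and $c_i=\dim H^i(U)/vH^{i-1}(U)$, so that $h^i(v)=c_i+c_{i+1}-b_{i+1}$. By the Orlik-Solomon presentation, $b_i$ and $c_i$ are coranks of integer matrices of exponential size whose entries can be computed in polynomial time. The rank of a matrix can be computed in NC, hence in space polylogarithmic in its size \cite{Mu}. $\quad\Box$

\medskip\noindent{\it Proof of Corollary \ref{corNoGo}.}
The hypotheses of (a) and (b) place a PSPACE-complete problem in NP or coNP, respectively in the polynomial hierarchy. Recall that PSPACE is closed under complement. The hypothesis of (c) says that $h^{n-2}(v)$ is a GapP function, and testing such a function for positivity is a problem in PP \cite{FFK}. $\quad\Box$

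\medskip\noindent{\it Proof of Theorem \ref{thmMilnor}.}
Let $l_e$, for $e\in E$, define the cone over the arrangement of Proposition \ref{propAffine}. Choose $k_e\in\{3,4,5\}$ with $k_e\equiv v_e$ modulo $3$. With new variables $u_e$, consider the reduced central arrangement defined by
$$
\prod_{e}l_e\prod_{t=1}^{k_e-1}(u_e-t\,l_e)\ =\ \prod_e l_e^{k_e}\cdot\prod_e\prod_{t=1}^{k_e-1}\Big(\frac{u_e}{l_e}-t\Big).
$$
Its degree is divisible by $3$. Its projective complement is
$$
U'=U\times\prod_e(\bC-\{1,\ldots,k_e-1\}).
$$

Let $\omega$ be a primitive cube root of unity. The $\omega$-eigenspace in $H^i$ of the Milnor fiber has the same dimension as $H^i(U',L)$, where $L$ has monodromy $\omega$ around every hyperplane. By the displayed identity, $L$ is the exterior product of $f^*\cL(\omega)$ with a nontrivial rank one local system on each of the other factors. Such a factor has cohomology only in degree one, of dimension $k_e-2>0$. So in degree $\dim U'-1$ the eigenspace has dimension $\nu\prod_e(k_e-2)$. Now apply Proposition \ref{propNu}. $\quad\Box$

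\section{Dissection of Theorem \ref{thmFormula}}\label{secDissect}

\subsection{The row $p=0$.}
This row is the augmented cochain complex of the order complex of $P(v)$. Hence
$$
h^i(v)\ge\dim\widetilde H^{i-1}(P(v)).
$$
So any weight whose poset of positive flats has homology below the top dimension is resonant. For generic real $v$, the absence of such homology is part of the theorem of \cite{AB}.

\subsection{Degree one.}
Let $v\ne0$. Then $h^{0,1}(v)$ is the number of connected components of $P(v)$ minus one. The number $h^{1,0}(v)$ is the dimension of the space of weights $w$ that vanish in $H^1(U_F)$ for all $F\in P(v)$. This vanishing means that $w_{F'}=0$ for every flat $F'$ comparable with $F$.

\begin{ex}
Consider a net in $\bP^2$ with $k$ classes. Let $v$ be constant on each class, and positive on exactly $a\ge1$ of the classes. Then $v_F=0$ at the base points, so every positive flat lies within one class. Thus $P(v)$ has $a$ components and $h^{0,1}(v)=a-1$.

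The weights counted by $h^{1,0}(v)$ are those that vanish on the positive classes and have sum zero at each base point. Summing over the base points on a line shows that they are constant on each class. So $h^{1,0}(v)=k-a-1$. We recover the known value $h^1(v)=k-2$. Note that the two summands vary inside a component of $R^1(U)$, while their sum does not.
\end{ex}

\section{Remarks on resonance varieties}

\subsection{Codimension.}
Let $q_i$ be the codimension of $R^i(U)$ in $H^1(U)$. For indecomposable $D$, it is shown in \cite{B} that $q_i\ge n-1-i$. It is asked there whether always $q_{n-2}>1$, which is a hypothesis in the Schur positivity theorem of {\it loc. cit.} The answer is yes.

\begin{prop}
If $D$ is indecomposable, then $q_i\ge n-i$ for $0\le i\le n-2$.
\end{prop}
\begin{proof}
The forms $l_e$ embed $U$ into the torus $T=(\bC^*)^E/\bC^*$. A component of $R^i(U)$ of codimension $c$ is equal to $H^1(T/T')$ for a subtorus $T'$ of dimension $c$. The fibers of $\pi:U\to T/T'$ have dimension at most $c$.

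Let $S_k$ be the locus over which the fiber has dimension $k$. Then $k+\dim S_k\le m$. If $k=c>0$, this inequality is strict. Otherwise $U$ would be invariant under $T'$, and the eigenspaces of a one-parameter subgroup of $T'$ would decompose $D$. Hence $2k+\dim S_k\le m+\gamma$ for all $k$, where $\gamma=\max\{c-1,0\}$. This implies that $R\pi_!\bC$ has no perverse cohomology above degree $m+\gamma$.

A perverse sheaf on a torus, twisted by a general rank one local system, has cohomology with compact supports only in degree zero \cite{GL, LMW}. So $H^k_c(U,\pi^*L)=0$ for $k>m+\gamma$ and general $L$. The local systems $f^*\cL(\theta)$ that occur in (\ref{eqESV}), for $v$ in the given component, are Zariski dense among the $\pi^*L$. Hence $i\ge m-\gamma$. Since $i<m$, we have $\gamma=c-1$, and $c\ge m-i+1=n-i$.
\end{proof}

\subsection{What is left open.}
Corollary \ref{corNoGo} concerns descriptions that are uniform in the degree. For a fixed $i$, the number $h^i(v)$ can be computed in polynomial time, and the relevant obstruction is Theorem \ref{thmUniv}. We do not know whether that theorem has an analog in degree two or three, so a simpler description of $R^2$ and $R^3$ is not excluded. Also, the graphs of Proposition \ref{propGraphic} are far from complete, and the missing edges are essential for Lemma \ref{lemGadget}.

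\begin{que}
Is resonance {\rm PSPACE}-complete for the braid arrangements?
\end{que}

\begin{thebibliography}{CDFV}

\bibitem[AB]{AB} K. Adiprasito and A. Bj\"orner, Morse theory and Lefschetz properties on smooth tropical varieties. arXiv:1401.7301.

\bibitem[B]{B} N. Budur, Complements and higher resonance varieties of hyperplane arrangements. Math. Res. Lett. 18 (2011). With erratum: arXiv:1103.3930.

\bibitem[BW]{BW} N. Budur and B. Wang, Cohomology jump loci of quasi-projective varieties. Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem[CDFV]{CDFV} D. Cohen, G. Denham, M. Falk, and A. Varchenko, Vanishing products of one-forms and critical points of master functions. Adv. Stud. Pure Math. 62 (2012).

\bibitem[CDO]{CDO} D. Cohen, A. Dimca, and P. Orlik, Nonresonance conditions for arrangements. Ann. Inst. Fourier 53 (2003).

\bibitem[CO]{CO} D. Cohen and P. Orlik, Arrangements and local systems. Math. Res. Lett. 7 (2000).

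\bibitem[DP]{DP} C. De Concini and C. Procesi, Wonderful models of subspace arrangements. Selecta Math. 1 (1995).

\bibitem[De]{De} G. Denham, Higher resonance varieties of matroids. In: Configuration spaces, Springer INdAM Ser., 2016.

\bibitem[DS]{DS} G. Denham and A. Suciu, Multinets, parallel connections, and Milnor fibrations of arrangements. Proc. London Math. Soc. 108 (2014).

\bibitem[DU]{DU} G. Denham and P. Udanshive, Resonance varieties of Schubert arrangements. arXiv:2611.01246.

\bibitem[Du]{Du} C. Dupont, Relative cohomology of bi-arrangements. Trans. Amer. Math. Soc. 369 (2017).

\bibitem[EPY]{EPY} D. Eisenbud, S. Popescu, and S. Yuzvinsky, Hyperplane arrangement cohomology and monomials in the exterior algebra. Trans. Amer. Math. Soc. 355 (2003).

\bibitem[ESV]{ESV} H. Esnault, V. Schechtman, and E. Viehweg, Cohomology of local systems on the complement of hyperplanes. Invent. Math. 109 (1992); erratum, 112 (1993).

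\bibitem[Fa]{Fa} M. Falk, Arrangements and cohomology. Ann. Comb. 1 (1997).

\bibitem[FY]{FY} M. Falk and S. Yuzvinsky, Multinets, resonance varieties, and pencils of plane curves. Compos. Math. 143 (2007).

\bibitem[FFK]{FFK} S. Fenner, L. Fortnow, and S. Kurtz, Gap-definable counting classes. J. Comput. System Sci. 48 (1994).

\bibitem[GL]{GL} O. Gabber and F. Loeser, Faisceaux pervers $\ell$-adiques sur un tore. Duke Math. J. 83 (1996).

\bibitem[Ka]{Ka} N. Katz, Exponential sums and differential equations. Princeton Univ. Press, 1990.

\bibitem[LY]{LY} A. Libgober and S. Yuzvinsky, Cohomology of the Orlik-Solomon algebras and local systems. Compos. Math. 121 (2000).

\bibitem[LMW]{LMW} Y. Liu, L. Maxim, and B. Wang, Mellin transformation, propagation, and abelian duality spaces. Adv. Math. 335 (2018).

\bibitem[Mu]{Mu} K. Mulmuley, A fast parallel algorithm to compute the rank of a matrix over an arbitrary field. Combinatorica 7 (1987).

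\bibitem[OT]{OT} P. Orlik and H. Terao, Arrangements of hyperplanes. Springer, 1992.

\bibitem[Ru]{Ru} D. Rudolph, Towards a universal gateset for ${\rm QMA}_1$. arXiv:2411.02681.

\bibitem[Sa]{Sa} M. Saito, Mixed Hodge modules. Publ. RIMS 26 (1990).

\bibitem[Sch]{Sch} P. Scheiblechner, On the complexity of deciding connectedness and computing Betti numbers of a complex algebraic variety. J. Complexity 23 (2007).

\bibitem[SS]{SS} H. Schenck and A. Suciu, Resonance, linear syzygies, Chen groups, and the Bernstein-Gelfand-Gelfand correspondence. Trans. Amer. Math. Soc. 358 (2006).

\bibitem[X]{X} B. Xie, Combinatorial nonresonance theorems for hyperplane arrangement complements. arXiv:2605.01408.

\bibitem[Y]{Y} S. Yuzvinsky, Cohomology of the Brieskorn-Orlik-Solomon algebras. Comm. Algebra 23 (1995).

\end{thebibliography}

\end{document}
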